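\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\F}{\mathbb F}
\newcommand{\vep}{\varepsilon}
\newcommand{\ero}{\mathbb{E}\rho}
\newcommand{\mco}{\max\rho}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}

\title{Tight bounds for graphs of bounded average cut-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Oum proved that the neighborhood diversity of a graph is less than $2^{2k+2}$ if its maximum cut-rank is at most $k$, and less than $2^{8k+2}$ if its average cut-rank is at most $k$. We show that the best possible bound is exactly $2^k+k$, for every integer $k\ge0$ in the first case and for every integer $k\ge4$ in the second. We also prove that the minimum rank over the binary field and the clique delta-cover number are at most twice the maximum cut-rank, which is again best possible. As an application, for integers $n$, the largest obstruction for average cut-rank at most $n$ has $2^{\Theta(n)}$ vertices, and the number of forbidden vertex-minors is $2^{2^{\Theta(n)}}$.
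\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a graph with adjacency matrix $A_G$ over the binary field $\F_2$. The \emph{cut-rank} $\rho_G(S)$ of a set $S$ of vertices is the rank of the submatrix $A_G[S,V(G)\setminus S]$. Its largest value is the \emph{maximum cut-rank} $\mco(G)$, and its mean over all $S\subseteq V(G)$ is the \emph{average cut-rank} $\ero(G)$. Nguyen and Oum~\cite{NO} introduced the average cut-rank as a parameter that is monotone under vertex-minors, and compared it with the following parameters.
\begin{itemize}
\item The \emph{neighborhood diversity} $\nd(G)$ is the number of twin classes of $G$. Here two vertices are \emph{twins} if no third vertex is adjacent to exactly one of them.
\item The \emph{minimum rank} $\mr(\F_2,G)$ is the least rank of a matrix over $\F_2$ that agrees with $A_G$ off the diagonal.
\item The \emph{clique delta-cover number} $\cd(G)$ is the least number of complete graphs whose edge sets have symmetric difference $E(G)$.
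\end{itemize}
Their main theorem says that each of these five parameters is bounded by a function of any other. It includes the following inequalities.

\begin{theorem}[Nguyen and Oum~{\cite[Theorem 1.1]{NO}}]\label{thm:NO}
Every graph $G$ with an edge satisfies
\[
\ero(G)<\mco(G)\le\mr(\F_2,G)\le\nd(G)<2^{2\mco(G)+2}\le 2^{8\ero(G)+2}
\]
and $\cd(G)\le\frac32\mr(\F_2,G)$.
\end{theorem}

Three other results bear on Theorem~\ref{thm:NO}. Buchanan, Purcell, and Rombach~\cite{BPR} showed that $\cd(G)\le\mr(\F_2,G)+1$. Karam~\cite[Proposition 4.1]{Karam} showed that if every submatrix of a matrix that avoids the diagonal has rank at most $k$, then the rank can be brought down to $3k$ by changing the diagonal; hence $\mr(\F_2,G)\le3\mco(G)$. Finally, a theorem of Feige, Mirrokni, and Vondr\'ak~\cite{FMV} on submodular functions gives $\mco(G)\le2\ero(G)$, and so $\nd(G)<2^{4\ero(G)+2}$. We know of no better bounds.

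Our first theorem gives the optimal bounds in terms of the maximum cut-rank.

\begin{restatable}{theorem}{thmmax}\label{thm:max}
If $G$ is a graph of maximum cut-rank at most $k$, where $k\ge0$ is an integer, then
\[
\mr(\F_2,G)\le\cd(G)\le 2k\qquad\text{and}\qquad\nd(G)\le 2^k+k.
\]
For every $k$, each of these inequalities holds with equality for some graph.
\end{restatable}

The proof uses Lov\'asz's theorem on linear matroid parity~\cite{Lovasz}. It also replaces Karam's factor $3$ by the optimal factor $2$ for all square matrices over all fields (Proposition~\ref{prop:matrix}).

The maximum cut-rank can be twice the average, so Theorem~\ref{thm:max} only bounds $\nd(G)$ by about $4^{\ero(G)}$. Our second theorem shows that the bound $2^k+k$ nevertheless persists when only the average cut-rank is at most $k$. All logarithms written $\log$ are binary. For $\vep\in[0,1)$, let $\ell(\vep)=0$ if $\vep<1/2$ and $\ell(\vep)=\lfloor1-\log(1-\vep)\rfloor$ otherwise.

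\begin{restatable}{theorem}{thmavg}\label{thm:avg}
Let $N(\alpha)$ be the largest neighborhood diversity of a graph of average cut-rank at most $\alpha$. Then
\begin{enumerate}[\rm(i)]
\item $N(k)=2^k+k$ for every integer $k\ge4$,
\item $N(k+\vep)=2^k+k+\ell(\vep)$ for every $\vep\in[0,1)$ and every integer $k\ge k_0(\vep)$, and
\item $N(\alpha)\le2^\alpha+\alpha+o(1)$ as $\alpha\to\infty$ through the reals.
\end{enumerate}
\end{restatable}

Some restriction on $k$ is needed in (i), since $P_6+K_1$ has average cut-rank $57/32$ and seven twin classes. We have not decided the case $k=3$. Theorem~\ref{thm:max} also gives $\mr(\F_2,G)\le4\ero(G)$, and we do not know the best constant in this inequality.

Nguyen and Oum applied Theorem~\ref{thm:NO} to obstructions. Let us call $G$ an \emph{$\alpha$-obstruction} if it has no isolated vertices, $\ero(G)\ge\alpha$, and $\ero(G-v)\le\alpha$ for every vertex $v$. They bounded the order of an $(n+\vep)$-obstruction by a function that grows at least like $2^{\Omega(n^2)}$ and depends on the runs of ones in the binary expansion of $\vep$~\cite[Theorem 1.3]{NO}. Writing $\{x\}$ for the fractional part of $x$, we call $\vep\in[0,1)$ \emph{tame} if there is $C\ge1$ such that
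\[
1-\{2^y\vep\}\ge\frac1{C(y+1)^2}\qquad\text{for all integers }y\ge0.
\]
Every rational number is tame, and so is almost every real number by the Borel--Cantelli lemma. Our third theorem shows that the true growth is singly exponential. In the next two theorems, $\vep$ is fixed and the integer $n$ tends to infinity.

\begin{restatable}{theorem}{thmsize}\label{thm:size}
If $\vep$ is tame, then every $(n+\vep)$-obstruction has $O(2^nn^2\log n)$ vertices. If $\vep$ is a dyadic rational, then some $(n+\vep)$-obstruction has $\Omega(2^{n/2})$ vertices.
\end{restatable}

They also proved that at least $2^{\Omega(n\log n)}$ forbidden vertex-minors are needed~\cite[Theorem 1.4]{NO}. Our last theorem improves this for every $\vep$, and shows that the number is doubly exponential for dyadic $\vep$, in particular for $\vep=0$.

\begin{restatable}{theorem}{thmnumber}\label{thm:number}
Let $\vep\in[0,1)$, and let $\mathcal S$ be a smallest set of graphs whose exclusion as vertex-minors characterizes average cut-rank at most (or less than) $n+\vep$. Then $\log|\mathcal S|\ge n^2/8-O(n\log n)$. If $\vep$ is a dyadic rational, then
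\[
\Omega(2^{n/3})\le\log|\mathcal S|\le O(2^nn^3\log n).
\]
\end{restatable}

Section~\ref{sec:prelim} collects notation and known results, and Section~\ref{sec:max} proves Theorem~\ref{thm:max}. Section~\ref{sec:greedy} develops our main tool for the average cut-rank, a greedily chosen sequence of vertex-minors. We use it to prove Theorem~\ref{thm:avg} in Section~\ref{sec:avg} and Theorem~\ref{thm:size} in Section~\ref{sec:size}. Theorem~\ref{thm:number} is proved in Section~\ref{sec:number}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and vertex-minors}
Graphs are finite and simple. We write $|G|$ for the number of vertices, $G+H$ for the disjoint union, and $V$ for $V(G)$ when $G$ is clear. The \emph{local complementation} at $u$ produces the graph $G*u$ in which the subgraph induced on the neighbors of $u$ is complemented. Graphs related by local complementations are \emph{locally equivalent}, and a \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$.

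The function $\rho_G$ is submodular, satisfies $\rho_G(S)=\rho_G(V\setminus S)$, and is unchanged by local complementation~\cite{Oum}. By this symmetry, for each vertex $v$, both $\rho_G(S)$ and $\rho_G(S\cup\{v\})$ have mean $\ero(G)$ over the sets $S\subseteq V\setminus\{v\}$. If $G$ has $y$ non-isolated vertices, then $\ero(G)$ is a multiple of $2^{-y}$.

\subsection{Known bounds}

\begin{lemma}[Nguyen and Oum~{\cite[Section 4]{NO}}]\label{lem:basic}\leavevmode
\begin{enumerate}[\rm(i)]
\item If $H$ is a vertex-minor of $G$, then $\ero(H)\le\ero(G)$. If some non-isolated vertex of $G$ is not in $H$, then $\ero(H)\le\ero(G)-2^{-|H|}$.
\item $\ero(G+H)=\ero(G)+\ero(H)$, and $\ero(G)\le\ero(G-v)+1$ for every vertex $v$.
\item $\ero(K_{y+1})=\ero(K_{1,y})=1-2^{-y}$ and $\ero(K_{y,y})=2-2^{2-y}+2^{1-2y}$.
\item If $G$ has $y>0$ non-isolated vertices, then $\ero(G)\ge1-2^{1-y}\ge1/2$.
\end{enumerate}
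\end{lemma}

Feige, Mirrokni, and Vondr\'ak~\cite{FMV} proved that the mean of a nonnegative symmetric submodular function is at least half of its maximum. Thus
\begin{equation}\label{eq:FMV}
\mco(G)\le2\ero(G).
\end{equation}
The next facts can be found in \cite[Sections 3 and 4.1]{BPR}, where (ii) is derived from work of Friedland and (iii) is credited to Alekseev and Lozin.

\begin{lemma}\label{lem:cd}\leavevmode
\begin{enumerate}[\rm(i)]
\item $\mr(\F_2,G)\le\cd(G)\le\mr(\F_2,G)+1$.
\item If a matrix $B$ over $\F_2$ agrees with $A_G$ off the diagonal and has a nonzero diagonal entry, then $\cd(G)\le\rank B$.
\item $\cd(G)\le|G|-1$ if $|G|\ge1$.
\end{enumerate}
\end{lemma}

\subsection{Vectors associated with a graph}
We use the representation of Bouchet's isotropic systems~\cite{Bouchet} by the isotropic matroids of Traldi~\cite{Traldi}, and include the short proofs that we need. For $v\in V$, let $e_v\in\F_2^V$ be the unit vector and let $a_v$ be the column of $A_G$ at $v$. The \emph{triple} of $v$ is $T_v=(e_v,a_v,a_v+e_v)$. It contains the zero vector exactly when $v$ is isolated. Let $L_v$ be the span of $T_v$, and let $L(S)=\sum_{v\in S}L_v$. Factoring out the vectors $e_v$ with $v\in S$ shows that
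\begin{equation}\label{eq:dim}
\dim L(S)=|S|+\rho_G(S).
\end{equation}
A subspace of $\F_2^V$ \emph{absorbs} $v$ if it contains a member of $T_v$.

\begin{lemma}\label{lem:absorb}
Let $W$ be a subspace of $\F_2^V$ of dimension $\kappa$.
\begin{enumerate}[\rm(i)]
\item The vertices $v$ with $a_v\in W$ or $a_v+e_v\in W$ meet at most $2^\kappa$ twin classes. The vertices absorbed by $W$ meet at most $2^\kappa+\kappa$ twin classes.
\item If $W$ absorbs every vertex, then $\mco(G)\le\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
If one of $a_u,a_u+e_u$ equals one of $a_v,a_v+e_v$, then $a_u$ and $a_v$ agree outside $\{u,v\}$, so $u$ and $v$ are in the same twin class. Since $W$ contains at most $\kappa$ unit vectors, (i) follows. In (ii), each $L_v$ has dimension at most one modulo $W$, so $\dim L(S)\le|S|+\kappa$ and we apply \eqref{eq:dim}.
\end{proof}

Suppose that $V(H)\subseteq V(G)$. A linear surjection $\F_2^{V(G)}\to\F_2^{V(H)}$ is \emph{compatible} if, for each $w\in V(H)$, it maps the triple of $w$ in $G$ to the triple of $w$ in $H$ in some order.

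\begin{lemma}\label{lem:compatible}
The map $\tau_u(x)=x+x_ua_u$ is a compatible isomorphism from $G$ to $G*u$, and deleting the coordinate $v$ is a compatible map from $G$ to $G-v$. Hence there is a compatible map from $G$ to each of its vertex-minors.
\end{lemma}
\begin{proof}
Write $a'_w$ for the columns of $A_{G*u}$. The map $\tau_u$ is an involution that fixes $a_u=a'_u$ and exchanges $e_u$ with $a_u+e_u$. For $w\ne u$, it fixes $e_w$. It sends $a_w$ to $a_w+a_u=a'_w+e_w$ if $w$ is adjacent to $u$, and to $a_w=a'_w$ otherwise. The remaining statements are immediate.
\end{proof}

\section{Graphs of bounded maximum cut-rank}\label{sec:max}

By \eqref{eq:dim}, we have $\dim L(S)=2|S|$ exactly when $\rho_G(S)=|S|$. This connects the maximum cut-rank with linear matroid parity.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:lovasz}
Let $(L_v)_{v\in V}$ be a finite family of $2$-dimensional subspaces of a finite-dimensional vector space over a field, and let $L(S)=\sum_{v\in S}L_v$. The largest size of a set $S$ with $\dim L(S)=2|S|$ is the minimum of
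\[
\dim W+\sum_i\left\lfloor\frac{\dim(W+L(V_i))-\dim W}{2}\right\rfloor
\]
over all subspaces $W$ and all partitions $(V_i)$ of $V$.
\end{theorem}

\begin{proposition}\label{prop:matrix}
Let $A$ be a $V\times V$ matrix over a field $\F$ such that $\rank A[V\setminus S,S]\le k$ for all $S\subseteq V$. Then some matrix of rank at most $2k$ agrees with $A$ off the diagonal.
\end{proposition}
\begin{proof}
We may assume that $A$ has zero diagonal. Let $L_v$ be the span of $e_v$ and the column $a_v$ of $A$. As in \eqref{eq:dim}, $\dim L(S)=|S|+\rank A[V\setminus S,S]$, so $\dim L(S)=2|S|$ implies $|S|\le k$. Apply Theorem~\ref{thm:lovasz} to the elements $v$ with $a_v\ne0$, and put each other element in a part by itself. We obtain a subspace $W\subseteq\F^V$ of some dimension $\kappa$ and a partition of $V$ into nonempty sets $V_i$ such that
\begin{equation}\label{eq:cover}
\sum_i\lfloor d_i/2\rfloor\le k-\kappa,\qquad\text{where }d_i=\dim(W+L(V_i))-\kappa.
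\end{equation}
Let $f_i=\dim(W\cap\F^{V_i})$. The coordinate subspaces $\F^{V_i}$ are independent and $\F^{V_i}\subseteq L(V_i)$, so
\begin{equation}\label{eq:f}
\sum_if_i\le\kappa\qquad\text{and}\qquad|V_i|\le d_i+f_i.
\end{equation}

Call $V_i$ \emph{bad} if $f_i>0$, and let $\beta\le\kappa$ be the number of bad parts. If $v$ lies in a bad part, put $b_v=a_v+e_v$. If $V_i$ is not bad, there is a linear functional $\varphi_i$ that vanishes on $W$ and has $\varphi_i(e_v)=1$ for all $v\in V_i$. For these $v$, put $b_v=a_v-\varphi_i(a_v)e_v$. These vectors and $W$ lie in the hyperplane of $W+L(V_i)$ on which $\varphi_i$ vanishes.

Modulo $W$, the vectors $b_v$ with $v\in V_i$ therefore span a space of dimension at most $d_i$ if $V_i$ is bad, and at most $d_i-1$ otherwise. Since $d_i-1\le2\lfloor d_i/2\rfloor$, the matrix $B$ with columns $b_v$ satisfies
\begin{equation}\label{eq:rank}
\rank B\le\kappa+\beta+\sum_i(d_i-1)\le2k-(\kappa-\beta)\le2k,
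\end{equation}
as required.
\end{proof}

Let $B_k$ be the bipartite graph with sides $C$ and $D$, where $|C|=k$ and each subset of $C$ is the neighborhood of exactly one vertex of $D$. For $k\ge2$ it has no twins: two vertices on the same side have different neighborhoods, and every vertex of $C$ has at least two neighbors in $D$.

\thmmax*
\begin{proof}
We use the notation of the preceding proof with $A=A_G$.

We first bound $\cd(G)$. If $\beta>0$, then $B$ has a nonzero diagonal entry and Lemma~\ref{lem:cd}(ii) applies. If $\beta=0<\kappa$, then $\rank B\le2k-1$ by \eqref{eq:rank} and Lemma~\ref{lem:cd}(i) applies. Suppose that $\kappa=0$, so that $d_i=|V_i|+\rho_G(V_i)$. If $G$ has $t$ components, then at most $t$ parts have cut-rank zero. Hence $2k\ge\sum_i(d_i-1)\ge|G|-t\ge\cd(G)$, by Lemma~\ref{lem:cd}(iii) applied to each component.

Next we bound $\nd(G)$. If $d_i\le1$, then $W$ absorbs every vertex of $V_i$, and $e_v\in W$ for at most $f_i$ of them. If $d_i\ge2$, then $|V_i|\le3\lfloor d_i/2\rfloor+f_i$. So Lemma~\ref{lem:absorb}(i), \eqref{eq:cover}, and \eqref{eq:f} give
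\[
\nd(G)\le2^\kappa+\kappa+3(k-\kappa).
\]
This is at most $2^k+k$ when $2(k-\kappa)\le2^\kappa(2^{k-\kappa}-1)$, which holds unless $\kappa=0$ and $k\in\{1,2\}$.

In these two cases $2^k+k=3k$, and the parts with $d_i\le1$ consist of isolated vertices. We claim that a part with $d_i\ge2$ meets at most $3\lfloor d_i/2\rfloor-1$ twin classes. This follows from $|V_i|\le d_i$ unless $|V_i|=d_i=3$. In that case no edge leaves $V_i$, and the claim holds because every graph on three vertices has twins. Summing over the parts gives $\nd(G)\le3k$.

Finally, the path $P_{2k+1}$ has maximum cut-rank at most $k$. Its minimum rank is at least $2k$, because deleting the first row and the last column leaves a nonsingular triangular matrix whatever the diagonal is. The bound on $\nd(G)$ is attained by $K_1$ for $k=0$, by $P_3+K_1$ for $k=1$, and by $B_k$ for $k\ge2$.
\end{proof}

\section{Greedy sequences of vertex-minors}\label{sec:greedy}

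For a non-isolated vertex $v$ and $p\in T_v$, define the \emph{gain} $\delta(v,p)$ to be the probability that $p\in L(S)$, where $S$ is a uniformly random subset of $V\setminus\{v\}$. It is less than $1$, because $S$ may be empty.

\begin{lemma}\label{lem:contract}
Let $v$ be a non-isolated vertex of $G$.
\begin{enumerate}[\rm(i)]
\item For each $p\in T_v$, there are a vertex-minor $H$ on $V\setminus\{v\}$ and a compatible map from $G$ to $H$ with kernel $\{0,p\}$ such that $\ero(H)=\ero(G)-\delta(v,p)$.
\item Some $p\in T_v$ has $\delta(v,p)\ge1/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The isomorphisms $\tau_u$ preserve gains. If $p=a_v+e_v$, then $\tau_v(p)=e_v$. If $p=a_v$, then local complementation at a neighbor of $v$ leads to the previous case. So we may assume that $p=e_v$, and we take $H=G-v$. For $S\subseteq V\setminus\{v\}$, deleting the coordinate $v$ lowers the dimension of $L(S)$ by one if $p\in L(S)$, and preserves it otherwise. Now apply \eqref{eq:dim} and average over $S$.

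(ii) By \eqref{eq:dim}, $\dim(L_v\cap L(S))=1+\rho_G(S)-\rho_G(S\cup\{v\})$, which has mean $1$. A subspace has at least as many nonzero vectors as its dimension, so the three gains at $v$ add up to at least $1$.
\end{proof}

For $0<\eta\le1$, put $\lambda=\log(1/\eta)$ and
\[
c(\eta)=\left(\int_0^{1/2}(1-s)^\lambda\,ds\right)^{-1}=\frac{\log(2/\eta)}{1-\eta/2}.
\]
The function $c$ is decreasing, and $c(\eta)\le\log(4/\eta)$ because $\lambda+2\le2^{\lambda+1}$.

The next lemma says that a subspace absorbing many vertices produces a gain close to $1$. Its proof combines the idea behind the area theorem of coding theory~\cite{AKtB} with a standard inequality for increasing events (see \cite[Chapter 2]{Grimmett}).

\begin{lemma}\label{lem:area}
Let $0<\eta\le1$, let $I$ be a set of non-isolated vertices, and let $W$ be a subspace. Suppose that each $v\in I$ has a vector $p_v\in T_v\cap W$ with $\delta(v,p_v)\le1-\eta$. Then $|I|\le c(\eta)\dim W$.
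\end{lemma}
\begin{proof}
Let $\mu_t$ be the distribution on the subsets of a finite set that includes each element independently with probability $t$. For an increasing family $\mathcal A$ and $\theta\ge1$, we have
\begin{equation}\label{eq:increasing}
\mu_{t^\theta}(\mathcal A)\le\mu_t(\mathcal A)^\theta.
\end{equation}
Indeed, by induction on the ground set it suffices to show that $t^\theta x^\theta+(1-t^\theta)y^\theta\le(tx+(1-t)y)^\theta$ for $x\ge y\ge0$. This says that the convex function $z^\theta$ grows no more on $[ty,tx]$ than on the interval of the same length starting at $y$.

Give the vertices of $I$ independent uniform labels in $[0,1]$. Call $v$ \emph{new} if $p_v$ is not spanned by the vectors $p_w$ with smaller labels. At most $\dim W$ vertices are new. Being new is an increasing property of the set of vertices with larger labels, and if $v$ has label $s$, this set has distribution $\mu_{1-s}$. For $s=1/2$, the vertex $v$ is new with probability at least $1-\delta(v,p_v)\ge2^{-\lambda}$. By \eqref{eq:increasing}, for $0<s\le1/2$ it is new with probability at least $(1-s)^\lambda$. So the expected number of new vertices is at least $|I|/c(\eta)$.
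\end{proof}

A \emph{greedy sequence} of $G$ is a sequence $G=G_0,G_1,\dots,G_m$ formed as follows. As long as $G_i$ has an edge, choose a pair $(v,p)$ of largest gain in $G_i$, and let $G_{i+1}$ be given by Lemma~\ref{lem:contract}(i). We denote this gain by $1-\eta_i$, and the number of non-isolated vertices of $G_i$ by $n_i$. Thus $0<\eta_i\le2/3$, $n_m=0$, and
\begin{equation}\label{eq:sum}
\ero(G)=\ero(G_j)+j-\sum_{i<j}\eta_i\qquad\text{for }0\le j\le m.
\end{equation}
In particular, $m\le3\ero(G)$.

\begin{proposition}\label{prop:greedy}
Every greedy sequence has the following properties.
\begin{enumerate}[\rm(i)]
\item $\nd(G)\le2^j+j+n_j$ for $0\le j\le m$.
\item $n_i-n_j\le(j-i)\,c(\eta_i)$ for $0\le i<j\le m$.
\item If $s=n_i-n_{i+1}$, then $\eta_i\le2^{1-s}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $i\le j$, let $W$ be the kernel of the composite compatible map from $G_i$ to $G_j$, so $\dim W=j-i$. If a vertex is removed along the way or is isolated in $G_j$, then a member of its triple is mapped to zero. Hence $W$ absorbs all vertices of $G_i$ other than the non-isolated vertices of $G_j$. Now (i) follows from Lemma~\ref{lem:absorb}(i) with $i=0$, and (ii) follows from Lemma~\ref{lem:area} applied to $G_i$.

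For (iii), let $(v,p)$ be the pair chosen in $G_i$. The kernel $\{0,p\}$ absorbs $s-1$ non-isolated vertices other than $v$. We have $p\in L(S)$ whenever $S$ contains one of them.
\end{proof}

We deduce that a graph with no gain close to $1$ has few non-isolated vertices. Put $R(\eta)=c(\eta)/(1-\eta)$.

\begin{lemma}\label{lem:ratio}
Let $0<\eta\le1/8$. If $\eta_j\ge\eta$, then $n_j\le R(\eta)\,\ero(G_j)$.
\end{lemma}
\begin{proof}
Divide the indices $j,\dots,m-1$ into intervals, starting a new interval at each index $h$ with $\eta_h\ge\eta$. Consider an interval $h,\dots,h+d-1$. Put $x=\eta_h$ and $s=n_h-n_{h+d}$, and let $g$ be the sum of the gains in the interval. It suffices to show that $s/g\le R(\eta)$.

The function $\psi(z)=z/(1-2^{1-z})$ is increasing for $z\ge3$, so
\[
R(\eta)\ge\psi(\log(2/\eta))\ge\psi(4)=32/7.
\]
Suppose first that $d=1$. By Proposition~\ref{prop:greedy}(iii), $g\ge\max(1/3,1-2^{1-s})$ and $s\le\log(2/\eta)$. So $s/g\le4$ if $s\le2$, and $s/g\le\psi(s)\le R(\eta)$ if $s\ge3$.

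Now suppose that $d\ge2$. Then $g\ge(1-x)+(d-1)(1-\eta)\ge d(2-\eta-x)/2$, and Proposition~\ref{prop:greedy}(ii) gives
\[
\frac sg\le\frac{2c(x)}{2-\eta-x}.
\]
The right side equals $R(\eta)$ at $x=\eta$. It is decreasing on $[\eta,1/2]$, since there the derivative of its natural logarithm is
\[
-\frac1{x\ln(2/x)}+\frac1{2-x}+\frac1{2-\eta-x}\le-\frac1{\ln2}+\frac23+\frac8{11}<0.
\]
For $1/2<x\le2/3$ we have $c(x)\le8/3$ and $2-\eta-x\ge29/24$, so $s/g\le128/29<32/7$.
\end{proof}

\section{Neighborhood diversity of graphs of bounded average cut-rank}\label{sec:avg}

To bound the neighborhood diversity, we follow a greedy sequence while its gains stay close to $1$, and then apply Lemma~\ref{lem:ratio} to what remains.

\thmavg*
\begin{proof}
We treat (i) and (ii) together, with $\vep=0$ in (i). Let $k\ge4$, $t=\lfloor1-\log(1-\vep)\rfloor$, and $\ell=\ell(\vep)$. Then $1-2^{1-t}\le\vep<1-2^{-t}$, and $\ell=t$ unless $t=1$, in which case $\ell=0$.

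For the lower bound, the graph $B_k$ suffices when $\ell=0$. If $2\le\ell\le2^k$, add to $B_k$ a clique $Q$ on $\ell$ new vertices with distinct neighborhoods in $C$ and no neighbors in $D$. There are still no twins: a vertex of $Q$ is distinguished from a vertex of $D$ by another vertex of $Q$, and from a vertex of $C$ by a vertex of $D$. By deleting $C$ and using Lemma~\ref{lem:basic}, we see that the average cut-rank is at most $k+1-2^{1-\ell}\le k+\vep$.

For the upper bound, let $\ero(G)\le k+\vep$. Put $\gamma=1-2^{-t}-\vep\in(0,1/2]$ and $\eta=\gamma/k\le1/8$. In a greedy sequence of $G$, let $j$ be the least index such that $j=m$, $j=k$, or $\eta_j\ge\eta$. By \eqref{eq:sum},
\[
\ero(G_j)\le k+\vep-j(1-\eta),
\]
with strict inequality if $j>0$.

If $j=m$, then $\nd(G)\le2^k+k$ by Proposition~\ref{prop:greedy}(i). If $j=k$, then $\ero(G_k)<\vep+\gamma=1-2^{-t}$, so $n_k\le t$ by Lemma~\ref{lem:basic}(iv). As $n_k\ne1$, we have $n_k\le\ell$, and therefore $\nd(G)\le2^k+k+\ell$.

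In the remaining case, $0\le j\le k-1$ and $\eta_j\ge\eta$. Write $R=R(\eta)$. By Lemma~\ref{lem:ratio},
\[
\nd(G)\le2^j+j+R\cdot(k+\vep-j(1-\eta)).
\]
The right side is convex in $j$, so
\begin{equation}\label{eq:ends}
\nd(G)\le\max\bigl(1+R\cdot(k+\vep),\ 2^{k-1}+k-1+R\cdot(1+\vep+\gamma)\bigr).
\end{equation}
For fixed $\vep$ we have $R=O(\log k)$, and (ii) follows. For $\vep=0$ we have $\gamma=1/2$ and
\[
R=\frac{\log(4k)}{(1-\frac1{4k})(1-\frac1{2k})}\le\frac{128}{105}\log(4k)<\frac54k.
\]
Since $\frac54k^2\le2^k+k$ and $\frac{15}8k\le2^{k-1}+2$ for $k\ge4$, both terms in \eqref{eq:ends} are less than $2^k+k+1$. This proves (i).

For (iii), let $\ero(G)\le\alpha$ with $\alpha$ large, and let $j$ be the least index such that $j=m$ or $\eta_j\ge4^{-\alpha}$. By \eqref{eq:sum}, $j\le\alpha-\ero(G_j)+3\alpha4^{-\alpha}$. Hence
\[
\nd(G)\le2^{\alpha-\ero(G_j)}+\alpha+n_j+o(1).
\]
If $j=m$, we are done. Otherwise $\ero(G_j)\ge1/2$, and $n_j=O(\alpha^2)$ by Lemma~\ref{lem:ratio}, so $\nd(G)\le2^\alpha$ for large $\alpha$.
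\end{proof}

\section{Bounds on the size of induced subgraph obstructions}\label{sec:size}

As in \cite{NO}, the upper bound uses the fact that the average cut-rank of a small graph has a small denominator, and so cannot exceed $\alpha$ by very little. We apply this along a greedy sequence, where each step at most doubles the bound.

\begin{proposition}\label{prop:size}
Let $G$ be an $\alpha$-obstruction, where $\alpha\ge0$, and let $M=4(\alpha+1)$. Let $q\ge1$ satisfy $1-\{2^y\alpha\}\ge1/q$ for all integers $0\le y\le|G|$. Then
\[
|G|\le2^{\alpha+2}M\bigl(M\log(4M)+\log(8qM)\bigr).
\]
\end{proposition}
\begin{proof}
We may assume that $G$ has a vertex. Then $\ero(G)\le\alpha+1$, so $\mr(\F_2,G)\le M$ by Theorem~\ref{thm:max} and \eqref{eq:FMV}. Choose vectors $b_v\in\{a_v,a_v+e_v\}$ spanning a space of dimension at most $M$. Let $v$ maximize $\delta(v,b_v)$, and put $\zeta=1-\delta(v,b_v)$. Lemma~\ref{lem:area} gives $|G|\le M\log(4/\zeta)$.

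Let $S\subseteq V\setminus\{v\}$. If $b_v\in L(S)$, then outside $S\cup\{v\}$ the vector $a_v$ is a linear combination of the $a_w$ with $w\in S$, so $\rho_G(S\cup\{v\})=\rho_{G-v}(S)$. Otherwise these two ranks differ by at most one. Hence $\ero(G)\le\ero(G-v)+\zeta$, and
\begin{equation}\label{eq:excess}
0\le\ero(G)-\alpha\le4\cdot2^{-|G|/M}.
\end{equation}

Take a greedy sequence of $G$; its length is $m\le M$. Put $b=\log(8qM)$, and call an index $j$ \emph{heavy} if $n_j+b\ge|G|/M$. The index $0$ is heavy.

\begin{claim}
If $j$ is not heavy, then $n_i+b\le2^{j-i}(n_j+b)$ for some $i<j$.
\end{claim}

Indeed, $j+\ero(G_j)$ is a multiple of $2^{-n_j}$, and it exceeds $\alpha$ by \eqref{eq:sum} because $j>0$. By the choice of $q$ and by \eqref{eq:excess},
\[
\frac{2^{-n_j}}q\le j+\ero(G_j)-\alpha=\ero(G)-\alpha+\sum_{i<j}\eta_i\le\frac{2^{-n_j}}{2q}+\sum_{i<j}\eta_i.
\]
So some $i<j$ has $\eta_i\ge2^{-n_j}/(2qM)$, and then $c(\eta_i)\le\log(4/\eta_i)\le n_j+b$. Proposition~\ref{prop:greedy}(ii) gives $n_i+b\le(1+j-i)(n_j+b)$, which proves the claim.

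Let $h$ be the least index such that $h=m$ or $\eta_h\ge1/M$. Then $h\le\ero(G)+h/M\le\alpha+2$ by \eqref{eq:sum}, and $n_h\le M\log(4M)$ by Proposition~\ref{prop:greedy}(ii). Starting at $h$ and applying the claim repeatedly, we reach a heavy index $j$ with $n_j+b\le2^h(n_h+b)$. Since $|G|\le M(n_j+b)$, the proposition follows.
\end{proof}

For the lower bounds, we need graphs whose average cut-rank is extremely close to a given threshold. Put $z_j=2^{j+2}-3$.

\begin{lemma}\label{lem:gadget}
Let $y,j\ge0$ be integers and let $x\ge y$ be a multiple of $2^{-y}$. Then both $x$ and $x+2j+2^{-z_j}$ are average cut-ranks of graphs.
\end{lemma}
\begin{proof}
Write $x=\lceil x\rceil-\sum_{i\in I}2^{-i}$ with $I\subseteq\{1,\dots,y\}$. The disjoint union of the stars $K_{1,i}$ for $i\in I$ and $2(\lceil x\rceil-|I|)$ copies of $K_2$ has average cut-rank $x$. Let $F_0=K_2$ and $F_{j+1}=F_j+K_{z_j+2,z_j+2}$. By Lemma~\ref{lem:basic}(iii), the added component has average cut-rank $2-2^{-z_j}+2^{-z_{j+1}}$. So $\ero(F_j)=2j+2^{-z_j}$, and we take a disjoint union.
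\end{proof}

\thmsize*
\begin{proof}
If $\vep$ is tame with constant $C$, apply Proposition~\ref{prop:size} with $q=C(|G|+1)^2$. This gives $|G|=O(2^n(n^2\log n+n\log|G|))$. Hence $\log|G|=O(n)$, and the upper bound follows.

Now let $\vep$ be a multiple of $2^{-y}$, and put $\alpha=n+\vep$ and $j=\lfloor(n-y)/2\rfloor$. By Lemma~\ref{lem:gadget}, some graph has average cut-rank $\alpha+2^{-z_j}$. Let $G$ be a minimal induced subgraph of it with $\ero(G)>\alpha$. Then $G$ is an $\alpha$-obstruction. The number $\ero(G)-\alpha$ is at most $2^{-z_j}$ and is a positive multiple of $2^{-\max(y,|G|)}$. So $|G|\ge z_j=\Omega(2^{n/2})$ once $z_j>y$.
\end{proof}

\section{Bounds on the number of vertex-minor obstructions}\label{sec:number}

Fix a large integer $j$, and put $z=z_j$, $r=j+8$, and $d=2^{j+4}\ge4z$. Let $H$ be a uniformly random bipartite graph with sides $C$ and $D$ of sizes $r$ and $d$. Every cut of $H$ has rank at most $r$ and the empty set has cut-rank zero, so $\ero(H)<r$.

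\begin{lemma}\label{lem:random}
For all sufficiently large $j$, the following hold.
\begin{enumerate}[\rm(i)]
\item With probability at least $1/2$, we have $\ero(H)>r-2^{-z}$.
\item Let $J$ be a fixed graph with $r-2^{-z}\le\ero(J)<r$. The probability that $H$ has a vertex-minor isomorphic to $J$ is at most $2^{2r^2-z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The vectors $a_w$ for $w\in D$ are independent and uniform in $\F_2^C$. Suppose that those with $w\in S$ span $\F_2^C$, and so do those with $w\notin S$. Then the two blocks of the cut matrix of $S$ have ranks $|C\cap S|$ and $|C\setminus S|$, so $\rho_H(S)=r$. For random $H$ and $S$, a union bound over the hyperplanes of $\F_2^C$ shows that this fails with probability at most $2^{r+1}(3/4)^d\le2^{r+1}3^{-z}$. So the expectation of $r-\ero(H)$ is at most $r2^{r+1}3^{-z}\le2^{-z-1}$, and we apply Markov's inequality.

(ii) Put $s=|J|$. Since $\ero(J)$ is a multiple of $2^{-s}$, we have $s\ge z$. Let $x_u=e_u$ for $u\in C$ and $x_u=a_u$ for $u\in D$; all these vectors lie in $\F_2^C$.

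Suppose that $J$ is isomorphic to a vertex-minor of $H$. By Lemma~\ref{lem:compatible}, there are an injection $\iota\colon V(J)\to C\cup D$ and a linear map $\pi$ such that $p_v=\pi(x_{\iota(v)})$ belongs to the triple of $v$ in $J$ for every $v$. The span $W$ of the vectors $p_v$ absorbs all vertices of $J$. By Lemma~\ref{lem:absorb}(ii), $\dim W\ge\ero(J)>r-1$. As $W\subseteq\pi(\F_2^C)$, the map $\pi$ restricts to an isomorphism $\F_2^C\to W$.

There are at most $(d+r)^s$ choices of $\iota$, at most $3^s$ choices of the $p_v$, and then at most $2^{r^2}$ choices of this isomorphism. Each choice prescribes $a_u$ for at least $s-r$ vertices $u\in D$. Since $3(d+r)\le2^{r-1}$, the probability in question is at most
\[
(3(d+r))^s\,2^{r^2}\,2^{-r(s-r)}\le2^{2r^2-s}\le2^{2r^2-z}.\qedhere
\]
\end{proof}

\thmnumber*
\begin{proof}
Put $\alpha=n+\vep$. Every member of $\mathcal S$ has average cut-rank at least $\alpha$, and every graph of average cut-rank greater than $\alpha$ has a vertex-minor isomorphic to a member of $\mathcal S$. We will apply this to graphs of average cut-rank at most $\alpha+1$. By Lemma~\ref{lem:basic}, the members obtained in this way have at most $2\alpha+2$ components containing an edge.

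First let $\vep$ be arbitrary. Put $y=\lfloor n/2\rfloor$, and let $\beta$ be the least multiple of $2^{-y}$ exceeding $\alpha$. Let $G$ be a connected graph on $\{1,\dots,y\}$. Since $\beta-\ero(G)\ge y$, Lemma~\ref{lem:gadget} gives a graph $F$ with $\ero(G+F)=\beta$. Some member of $\mathcal S$ is isomorphic to $G'+F'$, where $G'$ and $F'$ are vertex-minors of $G$ and $F$. If $|G'|<y$, then Lemma~\ref{lem:basic}(i) gives $\ero(G'+F')\le\beta-2^{1-y}<\alpha$, which is impossible. So $G'$ is locally equivalent to $G$, and it is a component of $G'+F'$.

Given $G'$, the graph $G$ is determined by the images of its vectors $e_v$ and $a_v$ under a compatible isomorphism to $G'$, and there are at most six choices at each vertex. Thus a component of a member of $\mathcal S$ accounts for at most $6^yy!$ graphs $G$. There are at least $2^{\binom{y-1}2}$ connected graphs on $\{1,\dots,y\}$, so
\[
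|\mathcal S|\ge\frac{2^{\binom{y-1}2}}{(2\alpha+2)\,6^y\,y!}=2^{n^2/8-O(n\log n)}.
\]

Now let $\vep$ be a multiple of $2^{-y_0}$, and take $j=\lfloor(n-y_0-8)/3\rfloor$ in Lemma~\ref{lem:random}. Since $\alpha-r-2j\ge y_0$, Lemma~\ref{lem:gadget} gives a graph $F$ with $\ero(F)=\alpha-r+2^{-z}$. With probability at least $1/2$, we have $\alpha<\ero(H+F)<\alpha+1$. Then some member of $\mathcal S$ is isomorphic to $H'+F'$ for vertex-minors $H'$ of $H$ and $F'$ of $F$, and
\[
r>\ero(H')\ge\alpha-\ero(F)=r-2^{-z}.
\]
Let $J$ be obtained from $H'$ by deleting its isolated vertices. It is a union of components of that member, so there are at most $2^{2\alpha+2}|\mathcal S|$ possibilities for $J$ up to isomorphism. Lemma~\ref{lem:random}(ii) gives
\[
1/2\le2^{2\alpha+2}\,|\mathcal S|\,2^{2r^2-z},
\]
and so $\log|\mathcal S|\ge z-O(n^2)=\Omega(2^{n/3})$.

For the upper bound, the vertex-minor-minimal graphs outside the class form a characterizing set, and each of them is an $\alpha$-obstruction. By Theorem~\ref{thm:size}, each has at most $Z=O(2^nn^2\log n)$ vertices. By Theorem~\ref{thm:max} and \eqref{eq:FMV}, each has minimum rank at most $M=4(\alpha+1)$. Factoring a matrix of minimum rank as a product of two matrices with at most $MZ$ entries each, we see that there are at most $(Z+1)2^{2MZ}$ such graphs. Hence $\log|\mathcal S|=O(2^nn^3\log n)$.
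\end{proof}

\end{document}
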